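\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Minimal Splittings and Automorphisms of Coxeter Groups and Hierarchically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{remarknum}
\newenvironment{remark}{\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{10pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{10pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Spe}{Spe}
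\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\maketitle

\begin{abstract}
A splitting of a group over a subgroup $C$ is {\it minimal} if every splitting subgroup that is virtually contained in $C$ is commensurable with $C$. From the minimal splittings of a finitely generated Coxeter group $W$ we build a finite family of trees permuted by $\Aut(W)$. We deduce that $\Aut(W)$ is acylindrically hyperbolic if and only if $W$ has exactly one infinite irreducible factor and this factor is not affine. This answers a question of Fournier-Facio. We also deduce that $\Aut(W)$ is large unless $W$ is virtually abelian, which proves a conjecture of Valette. Finally we answer a question of Genevois for all virtually hierarchically hyperbolic groups, and in particular for all virtually compact special groups: if such a group is acylindrically hyperbolic, then so is its automorphism group.
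\end{abstract}

\section{Introduction}

In \cite{G1}, A. Genevois proved that the automorphism group of a 1-ended hyperbolic group is acylindrically hyperbolic, and asked whether this is so for every finitely generated acylindrically hyperbolic group. An isometric action is {\it acylindrical} if for each $\epsilon$ there are $R$ and $N$ such that, given two points at distance at least $R$, at most $N$ group elements move both of them by at most $\epsilon$. A group is {\it acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}. Genevois and C. Horbez \cite{GH} gave a positive answer for groups with infinitely many ends, and for relatively hyperbolic groups when automorphisms are required to preserve the peripheral structure. A large class of graph products, including the right-angled Artin and Coxeter groups, is treated in \cite{G2}. F. Fournier-Facio asked which Coxeter groups have an acylindrically hyperbolic automorphism group. This question is recorded in \cite[\S 4]{Soroko}, where I. Soroko answers it for irreducible strongly rigid Coxeter groups. Those groups have finite outer automorphism group.

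In 2020, A. Valette conjectured that for every infinite finitely generated Coxeter group $W$, some finite index subgroup of $\Aut(W)$ maps onto an infinite Coxeter group. The conjecture is recorded by O. Varghese \cite{Varghese}, who verifies it in several cases, including those where $W$ is even, is a free product, or has finite outer automorphism group.

We settle both problems on Coxeter groups. A group is {\it large} if a subgroup of finite index maps onto a non-abelian free group.

\begin{theorem}\label{Main}
Suppose $W$ is a finitely generated Coxeter group. Then $\Aut(W)$ is acylindrically hyperbolic if and only if $W$ has exactly one infinite irreducible factor and this factor is not affine.
\end{theorem}

\begin{theorem}\label{Large}
Suppose $W$ is a finitely generated Coxeter group. If $W$ is not virtually abelian, then $\Aut(W)$ is large. If $W$ is infinite, then a finite index subgroup of $\Aut(W)$ maps onto an infinite Coxeter group.
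\end{theorem}

Both proofs start from the idea behind the strong accessibility theorem of M. Mihalik and S. Tschantz \cite{MTAccess}. Every splitting of $W$ is dominated by a ``visual'' one, which can be read from the presentation \cite{MTVisual}. In general the visual edge groups are much smaller than the given ones, but if the given ones are minimal then only finite index is lost. In \cite{MTAccess} this is used to bound sequences of splittings and to match irreducible decompositions with visual ones. We use the fact that minimality is preserved by automorphisms, although being visual is not. Combined with the tree of cylinders of V. Guirardel and G. Levitt \cite{GLCyl}, this gives an action of $\Aut(W)$ on a finite union of trees. Splittings of Coxeter groups and ideas from JSJ theory are also central to E. Fioravanti's proof of the twist conjecture \cite{Fio}, which provides generators for $\Aut(W)$. We will not need to know generators.

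In a 1-ended group, splittings over 2-ended subgroups are minimal, and the same construction applies to them. Adding an argument for groups with no such splitting, we answer Genevois' question for the hierarchically hyperbolic groups of J. Behrstock, M. Hagen and A. Sisto \cite{BHS2}.

\begin{theorem}\label{HHG}
Suppose $G$ is acylindrically hyperbolic and some finite index subgroup of $G$ is a hierarchically hyperbolic group. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{theorem}

This covers every acylindrically hyperbolic group that is virtually the fundamental group of a compact special cube complex. Not every Coxeter group is a hierarchically hyperbolic group (see \cite{AH}), and the proofs of theorems \ref{Main} and \ref{Large} do not use hierarchical hyperbolicity. We do not address Genevois' question for arbitrary finitely generated groups.

In \S 2 we fix terminology and list the standard facts we use.

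In \S 3 we prove three independent results. The main one, proposition \ref{Promote}, produces a WPD element for a group from a WPD element for a finitely generated normal subgroup.

In \S 4 we build invariant trees from minimal splittings, and in \S 5 we prove theorems \ref{Main} and \ref{Large}.

The last section, \S 6, contains a general criterion for finitely presented groups, the proof of theorem \ref{HHG}, an application to group extensions, and some questions.

\section{Trees, Visual Decompositions and WPD Elements}

A {\it $G$-tree} is a simplicial tree, other than a point, on which $G$ acts without inversions and with no proper invariant subtree. The edge stabilizers of $G$-trees are the {\it splitting subgroups} of $G$. Let $\Ell(T)$ be the set of subgroups of $G$ that fix a vertex of $T$. If $\Ell(T)\subset \Ell(T')$, there is an equivariant map $T\to T'$ taking vertices to vertices and edges to possibly degenerate segments. It is onto, so each edge stabilizer of $T'$ contains an edge stabilizer of $T$. We write $\ad_g$ for the automorphism $x\mapsto gxg^{-1}$.

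Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $m(s,t)$ is the order of $st$. The {\it presentation diagram} $\Gamma$ has vertex set $S$, with distinct $s$ and $t$ joined when $m(s,t)<\infty$. The subgroups $\langle V\rangle$ with $V\subset S$ are {\it special}, and their conjugates are {\it parabolic}. If $m(s,t)=\infty$, then $W$ splits over $\langle S-\{s,t\}\rangle$. A $W$-tree is {\it visual} if it has a finite subtree $K$, a {\it fundamental domain}, which contains exactly one vertex or edge from each orbit and all of whose vertex and edge stabilizers are special. Each $s\in S$ then fixes a vertex of $K$. For visual $T$, the family $\Ell(T)$ is determined by a set of subsets of $S$, so only finitely many such families occur. The main theorem of \cite{MTVisual}, followed by reduction of the graph of groups, gives:

\begin{theorem}\label{Visual}
For each $W$-tree $T$ there is a visual $W$-tree $T'$ such that $\Ell(T')\subset\Ell(T)$ and each edge stabilizer of $T'$ is contained in an edge stabilizer of $T$. $\square$
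\end{theorem}

For $V\subset S$, let $E(V)$ be the union of the irreducible components of $V$ that generate infinite groups. Then $\langle E(V)\rangle$ has finite index in $\langle V\rangle$. For $U\subset S$, let $N(U)$ be the special subgroup generated by $U$ and the elements of $S$ that commute with all of $U$. If $W$ is irreducible and $\emptyset\ne U\ne S$, then $N(U)\ne W$.

\begin{lemma}\label{Cox}
Suppose $(W,S)$ is a Coxeter system with $S$ finite.

1) Intersections of parabolic subgroups are parabolic, and descending chains of parabolic subgroups terminate. If $W$ is irreducible, its only proper normal parabolic subgroup is trivial.

2) The distance between two vertices of the Cayley graph is the number of walls separating them. Each coset $w\langle V\rangle$ is convex, and the reflection in a wall separating two of its points lies in $w\langle V\rangle w^{-1}$.

3) If $U=E(U)$ and a finite index subgroup of $w\langle U\rangle w^{-1}$ lies in $\langle V\rangle$, then $U\subset V$ and $w\in\langle V\rangle N(U)$. In particular, the commensurator of $\langle U\rangle$ is $N(U)$.

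4) The product of the elements of $S$, in any order, lies in no proper parabolic subgroup. If $W$ is infinite and irreducible, it has trivial center and no non-trivial finite normal subgroup.

5) Parabolic subgroups and their normalizers are separable, i.e. closed in the profinite topology.
\end{lemma}

\begin{proof}
Parts 1) and 2) are standard (see \cite{Davis}), and 4) is in \cite{Paris}. For 3), the group $\langle U\rangle$ has no proper parabolic subgroup of finite index \cite{Deodhar}, so $w\langle U\rangle w^{-1}\subset\langle V\rangle$, and \cite[lemma 20]{MTAccess} applies. For 5), a parabolic subgroup $P$ is the stabilizer of a vector in the Tits cone. This vector and the matrices of $W$ have entries in a finitely generated subring of $\mathbb R$. Such a ring is residually finite, so $P$ is closed. The normalizer of $P$ is defined by the closed conditions $wpw^{-1}\in P$ and $w^{-1}pw\in P$, for $p\in P$.
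\end{proof}

Hyperbolic spaces are assumed geodesic. Suppose $G$ acts on a hyperbolic space $X$ and $x\in X$. Following \cite{BFu}, we call $h\in G$ {\it WPD for $G$} if $h$ is loxodromic and for each $\epsilon$ there is $n$ such that only finitely many elements of $G$ move both $x$ and $h^nx$ by at most $\epsilon$. This is independent of $x$. Loxodromic elements of acylindrical actions are WPD. Let $\Com_G(h)$ be the commensurator of $\langle h\rangle$ in $G$. Parts 1) and 2) of the next lemma are from \cite{Osin}, part 3) is from \cite[\S 6.1]{DGO}, and part 4) is from \cite[\S 4]{MO}.

\begin{lemma}\label{WPD}
1) A group that is not virtually cyclic and has a WPD element is acylindrically hyperbolic. An acylindrically hyperbolic group has a non-elementary acylindrical action on a hyperbolic Cayley graph.

2) In a non-elementary acylindrical action on a hyperbolic space, every infinite commensurated (e.g. normal) subgroup acts non-elementarily. Hence an acylindrically hyperbolic group has finite center, and no two of its infinite normal subgroups commute.

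3) If $h$ is WPD for $G$, then $\Com_G(h)$ is virtually cyclic. If $u\in G-\Com_G(h)$, then $h$ and $uhu^{-1}$ have no common fixed point in $\partial X$.

4) A hyperbolic element of an action on a simplicial tree is WPD if and only if some segment of its axis has finite pointwise stabilizer. $\square$
\end{lemma}

The next lemma is standard. It follows from the thinness of quadrilaterals, the fact that $u$ is loxodromic when $d(y,u^2y)-d(y,uy)$ is large compared with $\delta$, and the existence of quasi-centers for bounded sets.

\begin{lemma}\label{Quad}
For each $\delta$ there is $\kappa$ such that the following hold in every $\delta$-hyperbolic space.

1) Suppose an isometry $u$ moves both endpoints of a geodesic $\gamma:[0,\ell]\to X$ by at most $\epsilon$. Call $\gamma([5\epsilon+\kappa,\ell-5\epsilon-\kappa])$ the {\rm middle} of $\gamma$. Then there is $t(u)\in[-\epsilon,\epsilon]$ with $d(u\gamma(r),\gamma(r+t(u)))\le\kappa$ for all $\gamma(r)$ in the middle. If $u$ is not loxodromic, one may take $t(u)=0$.

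2) If a group of isometries has bounded orbits, then some point is moved at most $\kappa$ by all of its elements. $\square$
\end{lemma}

\section{Preliminary results}

In \cite[proposition 3.8]{GH}, acylindrical hyperbolicity of $\Aut(G)$ is deduced from an invariant tree together with a WPD element of $G$ whose stabilizer in $\Aut(G)$ is virtually cyclic. Our first result removes the hypothesis on the stabilizer and allows arbitrary hyperbolic spaces. The counting argument in claim 1 is modeled on \cite[proposition 6]{BFu}.

\begin{proposition}\label{Promote}
Suppose a group $A$ acts on hyperbolic spaces $X_1,\ldots,X_m$. Let $G$ be a finitely generated normal subgroup of $A$ which is not virtually cyclic and has finite centralizer in $A$. If some $h\in G$ is WPD for $G$ on every $X_i$, then some $g\in G$ is WPD for $A$ on every $X_i$.
\end{proposition}

\begin{proof}
Write $\Com$ for $\Com_G$. Choose a conjugate $h'$ of $h$ by an element of $G-\Com(h)$. Then $F=\Com(h)\cap\Com(h')$ is finite. Let $Y_0$ be a finite generating set of $G$ containing $1$. Choose $G$-conjugates $f_1,\ldots,f_k$ of $h$ so that $\Com(f_1),\ldots,\Com(f_k)$ lists, without repetition, the groups $s\Com(h)s^{-1}$ and $s\Com(h')s^{-1}$ for $s\in Y_0$. Note that $k\ge2$.

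Let $J$ be the group of elements of $A$ that normalize every $\Com(f_i)$. If $c\in J$ and $s\in Y_0$, then $s^{-1}csc^{-1}$ lies in $G$ and normalizes both $\Com(h)$ and $\Com(h')$. These groups are self-normalizing in $G$, so $csc^{-1}\in sF$. Thus $J$ induces finitely many automorphisms of $G$. As the centralizer of $G$ is finite, $J$ is finite.

Fix one of the spaces, say $X$, and a point $x\in X$. It suffices to show that
$$g=f_1^Nf_2^N\cdots f_k^N$$
is WPD for $A$ on $X$ whenever $N$ is a sufficiently large factorial.

\medskip
\noindent{\bf Claim 1.} Let $f\in\{f_1,\ldots,f_k\}$ and $\epsilon_0>0$. If $N$ is a sufficiently large factorial, then every $c\in A$ that moves $x$ and $f^Nx$ by at most $\epsilon_0$ commutes with $f^N$.
\medskip

The orbit of $x$ under $\langle f\rangle$ is a quasi-geodesic. So there is $\epsilon_1$, independent of $N$ and $c$, such that $c$ moves $f^ix$ by at most $\epsilon_1$ for $0\le i\le N$. Choose $n>0$ so that the set $Q$ of elements of $G$ moving $x$ and $f^nx$ by at most $2\epsilon_1$ is finite, and let $q=|Q|$. If $N\ge n+q$, then $c^{-1}f^{-i}cf^i\in Q$ for $0\le i\le q$. Two of these elements coincide, so $c$ commutes with $f^j$ for some $1\le j\le q$. The claim holds once $q!$ also divides $N$.

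\medskip

For $j\in\mathbb Z$ and $0\le i<k$ put $y_{jk+i}=g^jf_1^N\cdots f_i^Nx$. The distances between consecutive points tend to infinity with $N$. The Gromov product at one of these points of its two neighbors has the form $(f_i^{-N}x,f_{i+1}^Nx)_x$, with indices modulo $k$. By part 3) of lemma \ref{WPD} it is bounded independently of $N$. The local-to-global principle for broken geodesics now gives a constant $D$ such that, for all large $N$, the element $g$ is loxodromic and $y_b$ lies within $D$ of each geodesic $[y_a,y_c]$ with $a\le b\le c$. Let $\epsilon_0=2\kappa+2D+1$, and take $N$ so that claim 1 also holds for every $f_i$.

\medskip
\noindent{\bf Claim 2.} If $c\in A$ moves each of $y_0,\ldots,y_k$ by at most $\epsilon_0$, then $c\in J$.
\medskip

Suppose inductively that $c$ commutes with $f_1^N,\ldots,f_{i-1}^N$. Then $d(f_i^Nx,cf_i^Nx)=d(y_i,cy_i)\le\epsilon_0$, so $c$ commutes with $f_i^N$ by claim 1. Hence $c$ normalizes each $\Com(f_i^N)=\Com(f_i)$, proving the claim.

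\medskip

Given $\epsilon$, choose $j$ so large that $g^jy_0,\ldots,g^jy_k$ lie within $D$ of the middle of a geodesic $[x,g^{2j}x]$. Let $\Sigma$ be the set of elements of $A$ that move both endpoints by at most $\epsilon$. If $u,v\in\Sigma$ and $|t(u)-t(v)|\le1$, then $v^{-1}u$ moves each point of the middle by at most $2\kappa+1$. By claim 2, $g^{-j}v^{-1}ug^j\in J$. Since $t$ takes values in $[-\epsilon,\epsilon]$ and $J$ is finite, $\Sigma$ is finite.
\end{proof}

The next lemma adapts an argument of A. Lubotzky \cite{Lubotzky}.

\begin{lemma}\label{Graph}
Suppose $A$ acts on a tree $T$, and $G$ is a finitely generated normal subgroup of $A$ for which $T$ is a $G$-tree. Suppose that collapsing all $G$-orbits of edges but one gives a splitting $G=B_1\ast_CB_2$ with $[B_1:C]\ge3$, $[B_2:C]\ge2$ and $C$ separable in $G$. Then $A$ is large.
\end{lemma}

\begin{proof}
By separability, $G$ has a characteristic subgroup $G_1$ of finite index such that the images $\bar B_1,\bar B_2,\bar C$ in $G/G_1$ satisfy the same two inequalities. Let $T'$ be the Bass-Serre tree of $B_1\ast_CB_2$. The connected graph $G_1\backslash T'$ has Euler characteristic
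$$[G:G_1]\left(\frac1{|\bar B_1|}+\frac1{|\bar B_2|}-\frac1{|\bar C|}\right)<0.$$
It is obtained from the finite graph $G_1\backslash T$ by collapsing edges, so $\pi_1(G_1\backslash T)$ is free of rank at least 2. As $G_1$ is normal in $A$, the group $A$ permutes the vertices and oriented edges of $G_1\backslash T$. The kernel $A_1$ of this action has finite index in $A$, contains $G_1$, and has the same orbits on $T$ as $G_1$. By Bass-Serre theory, $A_1$ maps onto $\pi_1(A_1\backslash T)=\pi_1(G_1\backslash T)$.
\end{proof}

We will need to compare projections in different visual trees. Suppose $g\in W$ is hyperbolic in a visual tree $T$ with fundamental domain $K$. Fix a vertex $x$ of $K$ and a vertex $a$ of the axis of $g$. For $w\in W$, let $p_T(w)$ be the integer $p$ such that the projection of $wx$ to the axis lies in $[g^pa,g^{p+1}a)$.

\begin{lemma}\label{Agree}
If $g$ is WPD for $W$ on two visual trees $T$ and $T'$, then $p_T-p_{T'}$ is bounded on $W$.
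\end{lemma}

\begin{proof}
For a vertex $v$ of $T$ let $R_v=\{w\in W: v\in wK\}$. If $v=uv_0$ with $v_0\in K$, then $R_v=uW_{v_0}$. By lemma \ref{Cox}, $R_v$ is convex, and the reflection in a wall separating two of its points fixes $v$. Since $K\cap sK\ne\emptyset$ for $s\in S$, we have:

\smallskip
(a) The union of the sets $wK$, as $w$ runs along a path in the Cayley graph, is connected.

\smallskip
(b) If $u$ lies on a Cayley graph geodesic from $w$ to $w'$, then $ux$ is within $\diam K$ of $[wx,w'x]$.

\smallskip
\noindent To see (b), let $v$ be the median of $wx$, $ux$ and $w'x$. By (a), the geodesic meets $R_v$ both between $w$ and $u$ and between $u$ and $w'$. So $u\in R_v$ by convexity. Both statements also hold in $T'$, whose base vertex we call $x'$.

Choose $k\ge1$ with $W_a\cap W_{g^ka}$ finite, and choose $o\in R_a$. For $i=1,2,3$ put $a_i=g^{ik}a$ and $o_i=g^{ik}o$. Suppose $p_T(w)=0$, and let $\gamma$ be a Cayley graph geodesic from $w$ to $g^n$, with $n$ large. The segment $[wx,g^nx]$ contains $a_1$ and $a_3$. By (a), $\gamma$ contains points $u_1\in R_{a_1}$ and $u_3\in R_{a_3}$, and between them a point $u_2\in R_{a_2}$.

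Consider a wall separating $o_2$ from $u_2$. Its reflection fixes $a_2$. As $\gamma$ crosses the wall at most once, the wall separates $o_2$ from $u_i$ for some $i\in\{1,3\}$. So either it separates $o_2$ from $o_i$, or it separates $o_i$ from $u_i$. In the second case its reflection lies in the finite group $W_{a_2}\cap W_{a_i}$. Hence the number of these walls, and with it the word length of $u_2$, is bounded independently of $w$ and $n$.

By (b), the segment $[wx',g^nx']$ of $T'$ passes within a uniformly bounded distance of $x'$ for all large $n$. This bounds $p_{T'}(w)$ from above. Replacing $w$ by $gw$ adds 1 to both $p_T$ and $p_{T'}$, so $p_{T'}-p_T$ is bounded above on all of $W$. Now exchange $T$ and $T'$.
\end{proof}

\section{Minimal Splittings and Invariant Trees}

We use two preorders on the subgroups of a group $G$, and write $\preceq$ for either of them. In the {\it virtual} preorder, $H\preceq K$ means that $H\cap K$ has finite index in $H$. In the {\it inclusion} preorder it means $H\subset K$. Both are preserved by $\Aut(G)$. In both, $H\subset K$ implies $H\preceq K$, and $H\preceq K$ together with $H\preceq K'$ implies $H\preceq K\cap K'$. Write $H\sim K$ if $H\preceq K\preceq H$.

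A splitting subgroup $C$ is {\it minimal} if $D\sim C$ for every splitting subgroup $D\preceq C$. For the virtual preorder this is the definition in \cite{MTAccess}. A splitting subgroup contained in a minimal one is equivalent to it, and so is itself minimal. An {\it $M$-tree} is a $G$-tree all of whose edge stabilizers are minimal.

Suppose $T$ is an $M$-tree and $C$ is an edge stabilizer. The {\it cylinder} $Z_C$ is the union of the closed edges $e$ with $G_e\sim C$.

\begin{lemma}\label{Cyl}
Each cylinder $Z_C$ is a subtree, and a vertex $x$ lies in $Z_C$ if and only if $C\preceq G_x$.
\end{lemma}

\begin{proof}
Every vertex $x$ of $Z_C$ satisfies $C\preceq G_x$. If $C\preceq G_x$ and $C\preceq G_y$, and $e$ is an edge of $[x,y]$, then $C\preceq G_x\cap G_y\subset G_e$. By minimality $G_e\sim C$. Both assertions follow.
\end{proof}

Call a vertex of $T$ a {\it junction} if it lies in at least two cylinders. Let $T_c$ be the bipartite graph whose vertices are the cylinders and the junctions, each junction being joined to the cylinders containing it. The cylinders are subtrees that partition the edges of $T$, so $T_c$ is a tree. It is the tree of cylinders of \cite{GLCyl}. The next proposition is a case of the invariance theorem of that paper, and minimality makes its proof short.

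\begin{proposition}\label{Canon}
Suppose $T$ is an $M$-tree and $\mathcal D=\Ell(T)$.

1) The tree $T_c=T_c(\mathcal D)$ depends only on $\mathcal D$. Each $\phi\in\Aut(G)$ induces an isomorphism $T_c(\mathcal D)\to T_c(\phi\mathcal D)$. These isomorphisms respect composition, and $\ad_g$ acts as $g$ does.

2) If no edge stabilizer of $T$ is equivalent to all of its conjugates, then $T_c$ is a $G$-tree.
\end{proposition}

\begin{proof}
Suppose $T'$ is another $M$-tree with $\Ell(T')=\mathcal D$. Each edge stabilizer of either tree contains an edge stabilizer of the other, and by minimality is equivalent to it. So the set $\mathcal C$ of equivalence classes of edge stabilizers depends only on $\mathcal D$. Say that a subgroup $P$ {\it carries} the class of $C$ if $C\preceq P$.

A subgroup carrying two classes of $\mathcal C$ fixes no edge of $T$, again by minimality. So it fixes at most one vertex. By lemma \ref{Cyl}, the map $x\mapsto G_x$ is therefore a bijection from the junctions to the maximal members of $\mathcal D$ that carry at least two classes. Thus $T_c$ is the graph in which these subgroups are joined to the classes in $\mathcal C$ that they carry. Applying $\phi$ to subgroups and to classes gives 1).

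For 2), the group $G$ fixes no junction since it fixes no vertex of $T$, and it fixes no cylinder by hypothesis. So an invariant subtree of $T_c$ has cylinders among its vertices. Their union is an invariant subtree of $T$, and hence is $T$. The invariant subtree of $T_c$ then contains every cylinder, and so every junction.
\end{proof}

The following is the form in which we use the idea of \cite{MTAccess} (compare theorem 2 of that paper).

\begin{proposition}\label{Forest}
Suppose some $m(s,t)$ is infinite. For either preorder there are visual $M$-trees $T^1,\ldots,T^m$, with $m\ge1$, such that $\Aut(W)$ acts on the disjoint union of the trees $T^i_c$. Each $\ad_w$ preserves each $T^i_c$ and acts on it as $w$ does.
\end{proposition}

\begin{proof}
Minimal splitting subgroups exist. For the virtual preorder this is \cite[proposition 24]{MTAccess}. For inclusion, every splitting subgroup contains a parabolic splitting subgroup by theorem \ref{Visual}, and descending chains of these terminate. So the set
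$$\mathcal P=\{\Ell(T): T\hbox{ is an $M$-tree}\}$$
is non-empty. The group $\Aut(W)$ acts on $\mathcal P$ and preserves inclusion.

If $T$ is an $M$-tree, then the visual tree of theorem \ref{Visual} is also an $M$-tree, since its edge stabilizers are contained in minimal ones. So each member of $\mathcal P$ contains one of the finitely many members that come from visual $M$-trees. Hence the members of $\mathcal P$ that are minimal under inclusion form a finite, non-empty, $\Aut(W)$-invariant set, and each of them comes from a visual $M$-tree. Apply proposition \ref{Canon}.
\end{proof}

\begin{lemma}\label{VisCyl}
Suppose $W$ is irreducible and 1-ended, and $T$ is a visual $M$-tree for the virtual preorder. Then $T_c$ is a visual $W$-tree.
\end{lemma}

\begin{proof}
Let $K$ be a fundamental domain of $T$. Suppose an edge of $K$ has stabilizer $\langle V\rangle$, and let $U=E(V)$. Then $U\ne S$, and $U\ne\emptyset$ because $W$ is 1-ended. The stabilizer of the cylinder containing this edge is the commensurator $N(U)$ of $\langle U\rangle$, which is a proper special subgroup. So $T_c$ is a $W$-tree by proposition \ref{Canon}.

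Let $K_c\subset T_c$ be spanned by the junctions in $K$ and the cylinders that contain an edge of $K$. It is connected because $K$ is, and its stabilizers are special. If $x\in K$, every edge of $T$ at $x$ is a $W_x$-translate of an edge of $K$. Hence every edge of $T_c$ has a translate in $K_c$. If two cylinders in $K_c$ lie in the same orbit, then they have the same set $U$ by part 3) of lemma \ref{Cox}, and so they are equal. Thus distinct vertices of $K_c$ lie in distinct orbits, and the same follows for edges.
\end{proof}

\begin{example}
One tree is not enough in proposition \ref{Forest}. Let $W$ be generated by the reflections in the sides of a regular right-angled hyperbolic pentagon. Any two non-adjacent sides give a 2-ended, and so minimal, splitting subgroup. The group $\Aut(W)$ contains the extension of $W$ by the symmetries of the pentagon. This is the $(2,4,5)$ triangle group, which fixes a point in every action on a tree. So no $W$-tree is invariant under all of $\Aut(W)$.
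\end{example}

\section{Automorphisms of Coxeter Groups}

Propositions \ref{Promote} and \ref{Forest} lead directly to an acylindrically hyperbolic subgroup of finite index in $\Aut(W)$. Acylindrical hyperbolicity is not known to pass to finite index overgroups (see the correction to \cite{MO}), so more is needed. We combine lemma \ref{Agree} with the following theorem of M. Bestvina, K. Bromberg and K. Fujiwara \cite[theorems A and B]{BBF}.

\begin{theorem}\label{BBF}
Let $\mathbf Y$ be a family of uniformly hyperbolic spaces, with non-empty sets $\pi_Y(Y')\subset Y$ given for all distinct $Y,Y'\in\mathbf Y$. Put $d_Y(Y',Y'')=\diam(\pi_Y(Y')\cup\pi_Y(Y''))$. Suppose there is $\theta$ such that

(P0) $\diam\pi_Y(Y')\le\theta$,

(P1) if $Y,Y',Y''$ are distinct and $d_Y(Y',Y'')>\theta$, then $d_{Y'}(Y,Y'')\le\theta$,

(P2) given $Y'$ and $Y''$, only finitely many $Y$ satisfy $d_Y(Y',Y'')>\theta$.

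\noindent Then the members of $\mathbf Y$ embed isometrically in a hyperbolic space, in which the nearest point projection of $Y'$ to $Y$ is uniformly close to $\pi_Y(Y')$. Any isometric action on $\bigsqcup Y$ that preserves the projections extends to this space. $\square$
\end{theorem}

\begin{proposition}\label{OneEnd}
If $W$ is irreducible and 1-ended and some $m(s,t)$ is infinite, then $\Aut(W)$ is acylindrically hyperbolic.
\end{proposition}

\begin{proof}
Let $A=\Aut(W)$. As $W$ has trivial center, we identify it with $\Inn(W)$, whose centralizer in $A$ is trivial. By proposition \ref{Forest} and lemma \ref{VisCyl}, $A$ acts on a disjoint union $T_1\sqcup\cdots\sqcup T_m$ of visual $W$-trees. Let $A_0\supset W$ be the finite index subgroup that preserves each $T_i$.

Let $h$ be the product of the elements of $S$. The vertex stabilizers of $T_i$ in $W$ are proper parabolic subgroups, so $h$ is hyperbolic in $T_i$. By part 1) of lemma \ref{Cox}, the pointwise stabilizer in $W$ of its axis is a proper parabolic subgroup $w\langle V\rangle w^{-1}$, and equals the pointwise stabilizer of some segment. It is normalized by $h$, so $h\in wN(E(V))w^{-1}$. By part 4) of that lemma, $N(E(V))=W$, and so $E(V)=\emptyset$. Hence $h$ is WPD for $W$ on every $T_i$. By proposition \ref{Promote}, some $g\in W$ is WPD for $A_0$ on every $T_i$.

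Let $\Omega=\Com_A(g)$. Since $\Omega\cap A_0$ is virtually cyclic, so is $\Omega$. Let $\mathbf Y$ be the set of cosets $\alpha\Omega$ with $\alpha\in A$, each regarded as a copy of a fixed locally finite Cayley graph of $\Omega$. For $Y=\alpha\Omega$, the element $\alpha g\alpha^{-1}$ of $W$ is hyperbolic in each $T_i$. Its axis $L_i(Y)$ depends only on $Y$ and $i$, and $A$ permutes these lines.

\medskip
\noindent{\bf Claim.} There is $\theta_0$ such that $L_i(Y)\cap L_i(Y')$ has length at most $\theta_0$ whenever $Y\ne Y'$.
\medskip

Translating, and changing $i$, we may assume $Y=\Omega$ and $Y'=\alpha\Omega$. Choose $\ell$ and $q$ so that every segment of length $\ell$ in any $L_i(\Omega)$ is fixed pointwise by at most $q$ elements of $W$. Let $\tau$ be a common multiple of the translation lengths of $g$ on $T_1,\ldots,T_m$. Suppose the two lines share a segment of length $\ell+q\tau$. There are powers $g_1$ of $g$ and $f_1$ of $\alpha g\alpha^{-1}$ that translate by $\tau$ in the same direction along it. The elements $g_1^{-j}f_1^j$, for $0\le j\le q$, all fix its initial subsegment of length $\ell$, so two of them are equal. Then $g_1$ and $f_1$ have a common non-trivial power, and $\alpha\in\Omega$. This proves the claim.

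\medskip

For $Y=\alpha\Omega\ne\Omega$, let $P_i(Y)$ be the projection of $L_i(Y)$ to $L_i(\Omega)$. It has diameter at most $\theta_0$. Let $x_i\in T_i$ and $a_i\in L_i(\Omega)$ be the vertices used to define $p_{T_i}$. For $n$ large and $w=\alpha g^n\alpha^{-1}\in W$, the vertex $wx_i$ projects into $P_i(Y)$ for every $i$. So by lemma \ref{Agree} there is a single integer $p(Y)$ such that
$$P_i(Y)\hbox{ lies uniformly close to }g^{p(Y)}a_i\hbox{ for every }i.\eqno(*)$$

The group $\Omega$ acts on $\bigsqcup_iL_i(\Omega)$ with finite vertex stabilizers. Let $\Delta$ be the set of vertices of the segments $[a_i,ga_i]$, and define
$$\pi_\Omega(Y)=\{\omega\in\Omega:\ \omega\Delta\hbox{ meets }P_1(Y)\cup\cdots\cup P_m(Y)\}.$$
This set is non-empty, and by $(*)$ it lies uniformly close to $g^{p(Y)}$. This gives (P0). We have $\pi_\Omega(\omega Y)=\omega\pi_\Omega(Y)$ for $\omega\in\Omega$, so the formula $\pi_{\alpha\Omega}(\alpha Y)=\alpha\pi_\Omega(Y)$ defines $A$-equivariant projections.

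Let $d^i_Y(Y',Y'')$ be the diameter of the projection of $L_i(Y')\cup L_i(Y'')$ to $L_i(Y)$. If $Y=\Omega$, then $d_Y(Y',Y'')$ and all of the $d_Y^i(Y',Y'')$ agree with $|p(Y')-p(Y'')|$ up to uniform additive and multiplicative constants. By equivariance, $d_Y$ and $d^1_Y$ agree up to such constants for every $Y$. So it suffices to check (P1) and (P2) for $d^1$.

Suppose $d^1_Y(Y',Y'')>3\theta_0$. Then the projections of $L_1(Y')$ and $L_1(Y'')$ to $L_1(Y)$ are separated by a segment $I$ of length greater than $\theta_0$, and every path from $L_1(Y'')$ to $L_1(Y')$ contains $I$. So the projection of $L_1(Y'')$ to $L_1(Y')$ is contained in that of $L_1(Y)$, which gives (P1). Also, $I$ is one of the finitely many subsegments of the shortest path between $L_1(Y')$ and $L_1(Y'')$, and by the claim $I$ determines $Y$. This gives (P2).

By theorem \ref{BBF}, $A$ acts on a hyperbolic space in which $\Omega$ is isometrically embedded, so that $g$ is loxodromic. Suppose $\alpha\in A$ moves the points $1$ and $g^n$ of $\Omega$ by at most $\epsilon$. Then the nearest point projection of $\alpha\Omega$ to $\Omega$ has diameter at least $d(1,g^n)-4\epsilon$. For $n$ large this forces $\alpha\in\Omega$, and only finitely many elements of $\Omega$ move $1$ by at most $\epsilon$. So $g$ is WPD for $A$. As $A$ contains $W$, it is not virtually cyclic.
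\end{proof}

\noindent{\bf Theorem 1} {\it Suppose $W$ is a finitely generated Coxeter group. Then $\Aut(W)$ is acylindrically hyperbolic if and only if $W$ has exactly one infinite irreducible factor and this factor is not affine.}

\begin{proof}
If $\Aut(W)$ is acylindrically hyperbolic, then $W$ is infinite. The normal subgroup $\Inn(W)$ is the direct product of a finite group and the infinite irreducible factors of $W$. By lemma \ref{WPD} it is acylindrically hyperbolic. So there is only one infinite factor, and that factor is not virtually abelian, hence not affine.

Conversely, let $W=W_0\times F$ with $F$ finite and $W_0$ infinite, irreducible and not affine. By lemma \ref{Cox}, $F$ is the largest finite normal subgroup of $W$. The induced map $\Aut(W)\to\Aut(W_0)$ is onto. Its kernel is finite, since an element of the kernel sends each $s\in S$ into $sF$. So we may assume $W=W_0$. Then $W$ is large \cite{MV}, and so has one end or infinitely many. If it has infinitely many, $\Aut(W)$ is acylindrically hyperbolic by \cite[theorem 1.1]{GH}, which applies to all finitely generated groups with infinitely many ends. If every $m(s,t)$ is finite, the conclusion is part of \cite[theorem 5]{Soroko}. The remaining case is proposition \ref{OneEnd}.
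\end{proof}

\noindent{\bf Theorem 2} {\it Suppose $W$ is a finitely generated Coxeter group. If $W$ is not virtually abelian, then $\Aut(W)$ is large. If $W$ is infinite, then a finite index subgroup of $\Aut(W)$ maps onto an infinite Coxeter group.}

\begin{proof}
As in \cite{Varghese}, let $\Spe(W)$ be the group of automorphisms that preserve each of the finitely many conjugacy classes of involutions. It has finite index in $\Aut(W)$ and preserves every normal subgroup generated by involutions. Hence it is the direct product of the groups $\Spe(W_i)$ over the irreducible factors $W_i$. Recall that $\Out(W)$ is finite when every $m(s,t)$ is finite \cite{HRT}, and also when $W$ is the infinite dihedral group $D_\infty$.

If $W$ is infinite and virtually abelian, then each $W_i$ is finite or affine, so $\Inn(W)$ has finite index in $\Aut(W)$. It maps onto an affine factor. A large group has a finite index subgroup mapping onto $D_\infty$. So it remains to show that $\Aut(W)$ is large when $W$ is infinite, irreducible and not affine. If every $m(s,t)$ is finite, this holds because $W$ is large \cite{MV}. Assume that some $m(s,t)$ is infinite.

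First suppose $\Gamma$ is connected. Apply proposition \ref{Forest} with the inclusion preorder, and let $T=T^1$. A finite index subgroup $A_0\supset W$ of $\Aut(W)$ acts on $T_c$. The edge stabilizers of $T$ are proper parabolic subgroups, and they are non-trivial because $\Gamma$ is connected. So they are not normal, and $T_c$ is a $W$-tree by proposition \ref{Canon}. Let $C$ be the stabilizer in $W$ of an edge of $T_c$. It is the intersection of a proper parabolic subgroup $P$ with the normalizer of a parabolic subgroup, and so it is separable. Since $W$ does not map onto $\mathbb Z$, this edge gives a non-trivial amalgam $W=B_1\ast_CB_2$. If $C$ had index 2 in both factors, it would be normal in $W$. It would then lie in the intersection of the conjugates of $P$, which is trivial by lemma \ref{Cox}, and $W$ would be $D_\infty$. So lemma \ref{Graph} shows that $A_0$ is large.

Next suppose $\Gamma$ is disconnected and some component $\Gamma_1$ has more than one vertex. Let $\Gamma_2$ be another component. Killing the remaining components gives a quotient $W'=\langle\Gamma_1\rangle\ast\langle\Gamma_2\rangle$ and a homomorphism $\Spe(W)\to\Aut(W')$, whose image $A$ contains $\Inn(W')\cong W'$. Both free factors are freely indecomposable by theorem \ref{Visual}. By the Kurosh subgroup theorem, $\Aut(W')$ permutes the vertex stabilizers of the Bass-Serre tree of this free product. Since edge stabilizers are trivial, two vertices are adjacent exactly when their stabilizers generate $W'$. So $A$ acts on the tree, and is large by lemma \ref{Graph}.

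Otherwise $W$ is a free product of at least three copies of $\mathbb Z_2$. Let $W'=\mathbb Z_2\ast\mathbb Z_2\ast\mathbb Z_2$. Then $\Spe(W)$ maps onto $\Spe(W')$, which is large because $\Out(W')\cong PGL_2(\mathbb Z)$.
\end{proof}

\section{A Generalization, Hierarchically Hyperbolic Groups and Closing Questions}

Outside of Coxeter groups there are no visual decompositions. For splittings over 2-ended subgroups, JSJ theory takes their place. We use the following, from \cite[theorems 2.16 and 6.5]{GLJSJ}.

\medskip
\noindent{\bf Fact 1.} {\it Suppose $G$ is finitely presented and 1-ended, and splits over a 2-ended subgroup. Then either $G$ is slender (all its subgroups are finitely generated), or $G$ maps with finite kernel onto the fundamental group of a compact hyperbolic 2-orbifold, or there is a $G$-tree $T$ (a JSJ tree) with 2-ended edge stabilizers such that $\Ell(T)$ is $\Aut(G)$-invariant.}
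\medskip

For groups with no such splitting we use the limiting argument of Bestvina and F. Paulin \cite{Paulin}, which was developed for acylindrical actions by D. Groves and M. Hull \cite{GrH}. It relies on the following case of \cite[theorem 9.5]{BF}.

\medskip
\noindent{\bf Fact 2.} {\it Suppose a finitely presented group $G$ acts minimally and non-trivially on an $\mathbb R$-tree that is not a line, and every ascending chain of arc stabilizers terminates. Then $G$ splits over a subgroup $C$ that has a normal subgroup $C_0$ fixing an arc, with $C/C_0$ cyclic.}

\begin{theorem}\label{General}
Suppose $G$ is finitely presented, $Y_0$ is a finite generating set, $H_1,\ldots,H_k$ are subgroups, and $Y=Y_0\cup H_1\cup\cdots\cup H_k$. Suppose the Cayley graph $X$ of $G$ with respect to $Y$ is hyperbolic, and the action of $G$ on $X$ is acylindrical and non-elementary. If $\phi(H_i)$ is bounded in $X$ for each $i$ and each $\phi\in\Aut(G)$, then every subgroup of $\Aut(G)$ containing $\Inn(G)$ is acylindrically hyperbolic.
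\end{theorem}

The bound on $\phi(H_i)$ is allowed to depend on $\phi$.

\begin{proof}
By part 2) of lemma \ref{WPD} it suffices to treat $A=\Aut(G)$. The center $Z(G)$ is finite, so $\Inn(G)$ is not virtually cyclic. An automorphism that centralizes $\Inn(G)$ sends each $s\in Y_0$ into $sZ(G)$, so there are finitely many of them. By proposition \ref{Promote}, it is enough to find an action of $A$ on a hyperbolic space in which some inner automorphism is WPD for $\Inn(G)$.

\medskip
\noindent{\bf Case 1.} $G$ splits over a virtually cyclic subgroup.
\medskip

If $G$ has infinitely many ends, or is 1-ended and hyperbolic, then $A$ is acylindrically hyperbolic by \cite{GH} or \cite{G1}. Also $G$ is not slender, since it contains a non-abelian free group. So we may assume that $G$ is 1-ended and has a tree $T$ as in fact 1. All splitting subgroups of $G$ are infinite, so $T$ is an $M$-tree for the virtual preorder. By lemma \ref{WPD}, $G$ commensurates no 2-ended subgroup. By proposition \ref{Canon}, $T_c$ is a $G$-tree on which $A$ acts.

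Take an element of $G$ that is hyperbolic in $T_c$. Its axis contains consecutive vertices $x,Z,x',Z',x''$, where $Z$ and $Z'$ are cylinders. An element of $G$ fixing these vertices fixes an edge of $T$ in $[x,x']\subset Z$ and one in $[x',x'']\subset Z'$. The stabilizers of these two edges are 2-ended and not commensurable, so they have finite intersection. Our element is therefore WPD for $G$.

\medskip
\noindent{\bf Case 2.} $G$ does not split over a virtually cyclic subgroup.
\medskip

Let $d$ be the metric of $X$, and let $|u|=d(1,u)$. Enlarging $Y_0$, we may assume that each $H_i$ is infinite. Each $\phi\in A$ is bounded on $Y$, and so is Lipschitz on $(G,d)$. The same holds for $\phi^{-1}$, so $\phi$ preserves the set of loxodromic elements. Let $R$ and $N$ be acylindricity constants for $\epsilon=4\kappa$. Put
$$\lambda(\phi)=\min_{u\in G}\ \max_{s\in Y_0}\ d(u,\phi(s)u).$$

\noindent{\bf Claim 1.} The function $\lambda$ is bounded.
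\medskip

Suppose $\lambda_n=\lambda(\phi_n)\to\infty$. Let $G$ act on $(X,d/\lambda_n)$ through $\phi_n$, with a base point realizing the minimum. An ultralimit of these actions is an action on an $\mathbb R$-tree with no global fixed point. Let $T$ be its minimal subtree, and let $H$ be the pointwise stabilizer of a non-degenerate arc of $T$. This arc is a limit of geodesics $\gamma_n$ in $X$ with lengths comparable to $\lambda_n$.

Let $F\subset H$ be finite. Along the ultrafilter, the elements of $\phi_n(F)$ move the endpoints of $\gamma_n$ by at most $\epsilon_n$, where $\epsilon_n/\lambda_n\to0$. So for almost all $n$ there are two points of $\gamma_n$, at distance at least $R$, whose $\epsilon_n$-neighborhoods in $\gamma_n$ lie in the middle. By lemma \ref{Quad}, the non-loxodromic elements of $\phi_n(F)$ move both points by at most $\kappa$. If $u,v\in\phi_n(F)$ and $\gamma_n(r)$ is one of the two points, then $uv\gamma_n(r)$ and $vu\gamma_n(r)$ are both within $2\kappa$ of $\gamma_n(r+t(u)+t(v))$. So $u^{-1}v^{-1}uv$ moves both points by at most $4\kappa$.

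As $\phi_n$ is injective and $F$ is arbitrary, $H$ has at most $N$ non-loxodromic elements, and at most $N$ commutators. So either $|H|\le N$, or $H$ contains a loxodromic element $h$. Any such $h$ has centralizer of index at most $N$ in $H$, so $H$ is a finite index subgroup of the 2-ended group $\Com_G(h)$. It follows that ascending chains of arc stabilizers terminate. Also $T$ is not a line, since otherwise $G$ would be amenable. Let $C$ and $C_0$ be as in fact 2. If $C_0$ is finite, then $C$ is virtually cyclic. If not, then $C_0$ has finite index in some $\Com_G(h)$ as above, and so $C\subset\Com_G(h)$. Either way we contradict the hypothesis of case 2, and the claim is proved.

\medskip

Let $\Lambda\ge1$ be a bound for $\lambda$, and let $B$ be the set of $\beta\in A$ with $|\beta(s)|\le\Lambda$ for all $s\in Y_0$. Then $B$ contains the identity, and each element of $A$ has the form $\ad_u\beta$ with $u\in G$ and $\beta\in B$.

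\medskip
\noindent{\bf Claim 2.} There is $L$ such that every $\beta\in B$ is $L$-Lipschitz on $(G,d)$.
\medskip

Choose $N+1$ distinct elements in each $H_i$, and let $\ell$ bound their $Y_0$-lengths. Put $\epsilon=\max(\kappa,\ell\Lambda)$. Given $\beta\in B$ and $i$, there is $z\in X$ that is moved at most $\kappa$ by all of $\beta(H_i)$. The images under $\beta$ of the chosen elements of $H_i$ are not loxodromic, and they move both $1$ and $z$ by at most $\epsilon$. So they move each point of the middle of a geodesic $[1,z]$ by at most $\kappa$. By acylindricity, $d(1,z)\le R+10\epsilon+2\kappa$. Hence $|\beta(y)|\le2(R+10\epsilon+2\kappa)+\kappa$ for all $y\in H_i$, and the claim follows.

\medskip

For each $L'$ there is $D(L')$ such that $|u|\le D(L')$ whenever $\ad_u$ is $L'$-Lipschitz. Indeed, in that case $d(u^{-1},fu^{-1})\le L'|f|$ for all $f\in G$. This keeps $u^{-1}$ within bounded distance of the quasi-axes of two fixed independent loxodromic elements.

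If $\beta\in B$, write $\beta^{-1}=\ad_u\beta'$ with $\beta'\in B$. Then $\ad_{u^{-1}}=\beta'\beta$, so $|u|\le D(L^2)$. Hence there is $L_1$ such that every element of the generating set
$$\Theta=B^{\pm1}\cup\{\ad_y:y\in Y^{\pm1}\}$$
of $A$ is $L_1$-Lipschitz. Let $X'$ be the Cayley graph of $A$ with respect to $\Theta$. The map $u\mapsto\ad_u$ from $(G,d)$ to $X'$ is $G$-equivariant and 1-Lipschitz, and every vertex of $X'$ is within 1 of its image. Suppose $\ad_w=\zeta_1\cdots\zeta_n$ with $\zeta_j\in\Theta$ and $n\ge1$. Write $\zeta_1\cdots\zeta_j=\ad_{u_j}\beta_j$ with $\beta_j\in B$, where $u_0=1$, $u_n=w$ and $\beta_0=\beta_n=1$. Then
$$\ad_{u_{j-1}^{-1}u_j}=\beta_{j-1}\zeta_j\beta_j^{-1}$$
is $L_1^3$-Lipschitz, so $|w|\le nD(L_1^3)$. Thus our map is an equivariant quasi-isometry. So $X'$ is a hyperbolic space on which $A$ acts, and any loxodromic element for $X$ is WPD for $G$ on $X'$.
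\end{proof}

We turn to hierarchically hyperbolic groups. See \cite{BHS2} or \cite[\S 2]{ABD} for the definition. Such a group $G$ is finitely presented, and its finite index subgroups are also hierarchically hyperbolic. It acts with finitely many orbits on a set of {\it domains}, which has a maximal element $\mathsf S$. Each domain $U$ has a hyperbolic space $\mathcal CU$ and a projection $G\to\mathcal CU$. The projections are uniformly coarsely Lipschitz and coarsely equivariant. We write $d_U(x,y)$ for the distance between the projections of $x$ and $y$, and $d_G$ for the word metric of a finite generating set $Y_0$. We need the following.

\medskip
\noindent{\bf Fact 3.} (\cite{BHS2}) {\it There is $s_0$ such that for any $x,y\in G$, only finitely many $U$ satisfy $d_U(x,y)>s_0$. A bound on all the numbers $d_U(x,y)$ gives a bound on $d_G(x,y)$. The stabilizer of a domain $U\ne\mathsf S$ has bounded orbits in $\mathcal C\mathsf S$.}

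\medskip
\noindent{\bf Fact 4.} (\cite[\S 5]{BHS2}) {\it For $U\ne\mathsf S$ there are uniformly quasi-geodesic spaces $\mathbf F_U$ and $\mathbf E_U$, and a uniform quasi-isometric embedding $\psi_U:\mathbf F_U\times\mathbf E_U\to G$. Up to uniform error, the projection of $\psi_U(a,e)$ to $\mathcal CV$ depends only on $e$ if $V$ is orthogonal to $U$, and is independent of $e$ otherwise.}

\medskip
\noindent{\bf Fact 5.} (\cite[\S 2]{BHS3}) {\it The projection $G\to\mathcal C\mathsf S$ becomes a quasi-isometry when all the sets $\psi_U(\mathbf F_U\times\{e\})$ with $U\ne\mathsf S$ are coned off.}

\medskip
\noindent{\bf Fact 6.} (\cite[\S 3 and the proof of theorem A]{ABD}) {\it The structure can be chosen so that, for $U\ne\mathsf S$, the space $\mathbf E_U$ is unbounded whenever $\mathbf F_U$ is, and so that the action on $\mathcal C\mathsf S$ is a largest acylindrical action. That is, it is acylindrical, and a subset of $G$ with bounded image in $\mathcal C\mathsf S$ is bounded in every hyperbolic Cayley graph on which $G$ acts acylindrically.}

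\begin{lemma}\label{FinType}
For a structure as in fact 6, there are finitely many subgroups $H_1,\ldots,H_k$ such that the Cayley graph $X$ of $G$ with respect to $Y_0\cup H_1\cup\cdots\cup H_k$ is coarsely equivariantly quasi-isometric to $\mathcal C\mathsf S$.
\end{lemma}

\begin{proof}
Suppose $U\ne\mathsf S$ and $\mathbf F_U$ is unbounded. Fix $e\in\mathbf E_U$ and $a_0\in\mathbf F_U$. Let $K$ be a constant that is large compared with $s_0$ and all the uniform errors above. The space $\mathbf E_U$ is unbounded and uniformly quasi-geodesic. So there is $e'\in\mathbf E_U$ such that $d_G(\psi_U(a_0,e),\psi_U(a_0,e'))$ is uniformly bounded above, and yet is large enough for fact 3 to give a domain $V$ with $d_V(\psi_U(a_0,e),\psi_U(a_0,e'))>2K$. By fact 4, $V$ is orthogonal to $U$, and in particular $V\ne\mathsf S$.

Let $a\in\mathbf F_U$ be arbitrary, and put $x=\psi_U(a,e)$ and $x'=\psi_U(a,e')$. By fact 4, the distance between the projections of $x$ and $x'$ to any domain is independent of $a$, up to uniform error. So $d_V(x,x')>K$. By fact 3 we also have $d_G(x,x')\le R$, for a constant $R$ independent of $U$, $e$ and $a$. Hence $x^{-1}V$ belongs to the set
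$$\mathcal F=\{V'\ne\mathsf S:\ d_{V'}(1,u)>s_0\hbox{ for some $u$ with }d_G(1,u)\le R\},$$
which is finite by fact 3.

Let $H_1,\ldots,H_k$ be the stabilizers of the members of $\mathcal F$. If $x,y\in\psi_U(\mathbf F_U\times\{e\})$, then $x^{-1}y$ takes $y^{-1}V\in\mathcal F$ to $x^{-1}V\in\mathcal F$. So $x^{-1}y$ lies in one of a fixed finite set of cosets of the $H_i$. Thus the sets $\psi_U(\mathbf F_U\times\{e\})$ with $\mathbf F_U$ unbounded have uniformly bounded diameter in $X$. So do those with $\mathbf F_U$ bounded, since there are finitely many orbits of domains. By fact 5, distance in $X$ is bounded by an affine function of $d_{\mathsf S}$. The reverse bound holds because each $H_i$ has bounded orbits in $\mathcal C\mathsf S$.
\end{proof}

\noindent{\bf Theorem 3} {\it Suppose $G$ is acylindrically hyperbolic and some finite index subgroup of $G$ is a hierarchically hyperbolic group. Then $\Aut(G)$ is acylindrically hyperbolic.}

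\begin{proof}
As $G$ is finitely generated, the given subgroup contains a characteristic finite index subgroup $G_1$ of $G$. This group is both hierarchically and acylindrically hyperbolic. Let $Y$ and $X$ be the generating set and Cayley graph of $G_1$ given by lemma \ref{FinType}. Then $X$ is hyperbolic and the action on it is acylindrical. By fact 6 and part 1) of lemma \ref{WPD}, $X$ is unbounded. Since $G_1$ is not virtually cyclic, the action is non-elementary \cite[theorem 1.1]{Osin}. If $\phi\in\Aut(G_1)$, then the Cayley graph with respect to $\phi^{-1}(Y)$ is also hyperbolic with an acylindrical action. By fact 6, $Y$ is bounded in it, which means that $\phi(Y)$ is bounded in $X$. So theorem \ref{General} applies to $G_1$.

The image of the restriction map $\Aut(G)\to\Aut(G_1)$ contains $\Inn(G_1)$, and so is acylindrically hyperbolic. If $\phi$ is in the kernel and $s\in G$, then $s^{-1}\phi(s)$ centralizes $G_1$. The centralizer of $G_1$ in $G$ is finite because $Z(G_1)$ is. So the kernel is finite, and $\Aut(G)$ is acylindrically hyperbolic.
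\end{proof}

As observed in \cite{G1} for hyperbolic groups, a result of this kind decides which extensions are acylindrically hyperbolic.

\begin{corollary}
Suppose $G$ is acylindrically hyperbolic, and is either a finitely generated Coxeter group or virtually a hierarchically hyperbolic group. Given an exact sequence $1\to G\to\hat G\to Q\to1$, the group $\hat G$ is acylindrically hyperbolic if and only if $Q\to\Out(G)$ has finite kernel.
\end{corollary}

\begin{proof}
By theorems \ref{Main} and \ref{HHG} and lemma \ref{WPD}, the image of $\hat G$ in $\Aut(G)$ is acylindrically hyperbolic. The kernel of $\hat G\to\Aut(G)$ is the centralizer of $G$. As $Z(G)$ is finite, this centralizer is finite exactly when $Q\to\Out(G)$ has finite kernel. If it is finite, $\hat G$ is acylindrically hyperbolic. If not, $\hat G$ has two commuting infinite normal subgroups.
\end{proof}

\begin{remark}
C. Cashen, M. Chu and J. Tao \cite{CCT} have recently constructed acylindrical actions of Coxeter groups on hyperbolic spaces built from the Davis complex. It may be possible to reach theorem \ref{Main} a second way, by applying theorem \ref{General} to those actions. We have not pursued this, as the trees of \S 4 are needed for theorem \ref{Large} in any case.
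\end{remark}

Our methods leave the following questions open.

\begin{enumerate}
\item Suppose $G$ is finitely presented and has a non-elementary largest acylindrical action. Is $\Aut(G)$ acylindrically hyperbolic? Theorem \ref{General} requires the action to come from coning off the cosets of finitely many subgroups.

\item Does theorem \ref{General} hold when $G$ is only finitely generated?

\item Is $\Aut(G)$ acylindrically hyperbolic for every acylindrically hyperbolic CAT(0) group $G$? To imitate proposition \ref{OneEnd}, one would need a version of lemma \ref{Agree} that compares two CAT(0) structures on the same group.
\end{enumerate}

\end{document}
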